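\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\indic}{\mathbf{1}}
\newcommand{\edr}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Hel}{\mathrm{H}}
\newtheorem{theorem}{\textsc{Theorem}}
\newtheorem{proposition}{\textsc{Proposition}}
\theoremstyle{definition}
\newtheorem{definition}{\textsc{Definition}}
\newtheorem{example}{\textsc{Example}}
\allowdisplaybreaks

\begin{document}

\title{\bf Conditional independence testing\\ at every confidence level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tests of conditional independence are basic tools for contingency tables, graphical models and causal discovery, where many are run at once and each must have a very small error probability. We determine, up to universal constants, the number of observations needed to test conditional independence in an $\ell_1\times\ell_2\times n$ table. The answer is a function of the three dimensions, the separation $\eps$ and the error probability $\delta$, and it is obtained both in total variation and in squared Hellinger distance. The factor $\log(1/\delta)$ incurred by repeating known tests is replaced by powers of it as small as $1/8$. The lower bounds rest on normalised random measures. In the most delicate regime, a shared component built from completely random measures conceals the ties that would reveal dependence. The upper bounds are attained by a single test, which is valid at every sample size and depends neither on $\eps$ nor on the distance. Bounds for testing conditional mutual information follow as a consequence.
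\end{abstract}

\section{Introduction}\label{sec:intro}

Two categorical variables $X$ and $Y$ are often observed together with a confounder $Z$, which divides the data into many small strata. One then asks whether $X$ and $Y$ are independent within each stratum. In learning a graphical model this question is posed for a very large number of triples, so the error probability $\delta$ allowed to each test is tiny. Any test with error probability $1/3$ can be brought to error probability $\delta$ by a majority vote, at the price of multiplying the sample size by a factor of order $\log(1/\delta)$. It is natural to ask how much of this price must really be paid.

Earlier work covers two special cases. The first is that of fixed $\delta$. In \cite{cdks} a test with sublinear sample size is constructed for separation in total variation, and it is proved optimal in several regimes. In \cite{knbw} the same guarantees are obtained with a non-random sample size and permutation calibration. Separation in Hellinger distance and in conditional mutual information is treated in \cite{sst}, up to polylogarithmic factors. The lower bounds missing from \cite{cdks} and \cite{sst} have recently been supplied in \cite{smst}. The second case is that of a single stratum. Here the total variation rate is found in \cite{dk} for fixed $\delta$ and in \cite{dgkpp} for all $\delta$, following the analogous result for goodness of fit in \cite{dgpp}.

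To our knowledge, the optimal dependence on $\delta$ has remained open when there are many strata, even for binary $X$ and $Y$. An optimal test must weight the cells according to margins that are estimated from a handful of observations. The variance calculations that suffice for fixed $\delta$ do not give exponential tails for such a statistic. For the lower bound, one has to control a likelihood that factorises neither over rows nor over columns.

We solve the problem in all five parameters, up to universal constants, for total variation and for Hellinger distance. The Hellinger result removes the polylogarithmic factors from the upper bound of \cite{sst}, so it is an improvement even for fixed $\delta$ and one stratum. Our starting point is the latent nested construction of \cite{cdlpr}, which builds on the additive model of \cite{lnp}. Those authors show that, under a nested prior, one tie settles whether two populations are homogeneous. They remove this degeneracy by adding a shared completely random measure before normalising. We use their remedy to design a least favourable prior, in which every tie suggesting dependence can also be explained by the shared component.

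Concealing collisions behind heavy atoms is also a classical device in distribution testing \citep{bfrsw,valiant,dk,cdks}, and we indicate below which constructions come from that literature. We know \cite{smst} only through its abstract. We therefore claim no novelty for the lower bounds at fixed $\delta$, and our priors may overlap with theirs.

\section{Sample complexity}\label{sec:complexity}

\subsection{Optimal rates for three-way tables}

Let $p$ be the law of $(X,Y,Z)$ on $[\ell_1]\times[\ell_2]\times[n]$, where $[n]=\{1,\ldots,n\}$, $\ell_1\ge\ell_2\ge2$ and $n\ge1$. Denote by $\mathcal C$ the set of laws under which $X$ and $Y$ are independent given $Z$. It contains $p^*(x,y,z)=p(z)\,p(x\mid z)\,p(y\mid z)$. We set
\[
\TV(p,q)=\frac12\sum|p-q|,\qquad \Hel^2(p,q)=\frac12\sum(\sqrt p-\sqrt q)^2,
\]
and let $d_{\TV}(p)$ and $d_{\Hel}(p)$ be the infima of these two quantities over $q\in\mathcal C$. The \textit{sample complexity} $m_{\TV}$ is the least $m\ge1$ for which some test, possibly randomised and based on $m$ i.i.d.\ observations, rejects with probability at most $\delta$ if $p\in\mathcal C$ and at least $1-\delta$ if $d_{\TV}(p)\ge\eps$. We define $m_{\Hel}$ and $m_{\mathrm I}$ likewise, with $d_{\Hel}(p)$ and the conditional mutual information $\mathrm I(p)=\sum p\log(p/p^*)$ in place of $d_{\TV}(p)$.

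The letters $c$ and $C$ stand for positive universal constants, which may change from line to line. The symbols $\lesssim$ and $\asymp$ hide only such constants. Before stating the main result, put $L=\ell_1\ell_2$, $\Lambda=\log(1/\delta)$ and
\begin{align*}
M_1&=\min\Big\{\frac{n^{7/8}L^{1/4}\Lambda^{1/8}}{\eps},\ \frac{n^{6/7}L^{2/7}\Lambda^{1/7}}{\eps^{8/7}}\Big\},
&M_2&=\frac{n^{3/4}L^{1/2}\Lambda^{1/4}}{\eps},\\
M_3&=\min\Big\{\frac{(n\ell_1)^{3/4}(\ell_2\Lambda)^{1/4}}{\eps},\ \frac{(n\ell_1)^{2/3}(\ell_2\Lambda)^{1/3}}{\eps^{4/3}}\Big\},
&G&=\sqrt{nL\Lambda}+\Lambda .
\end{align*}

\begin{theorem}\label{thm:main}
There is a universal $\eps_0>0$ such that, for all $\ell_1\ge\ell_2\ge2$, $n\ge1$, $0<\eps\le\eps_0$ and $0<\delta\le1/3$,
\[
m_{\TV}\asymp M_1+M_2+M_3+\frac{G}{\eps^2},\qquad
m_{\Hel}\asymp M_1+M_2+M_3+\frac{G}{\eps}.
\]
\end{theorem}

The terms $M_1$, $M_2$ and $M_3$ are due, respectively, to nearly empty strata, to strata in which both margins are sparse, and to strata in which one margin is sparse. The last term would be present even with known margins. A comparison with Hellinger distance, of the kind used in \cite{sst}, extends the result to mutual information.

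\begin{proposition}\label{prp:cmi}
In the setting of Theorem~\ref{thm:main}, $m_{\Hel}\le m_{\mathrm I}\lesssim m_{\Hel}\log^{4/3}(\ell_2/\eps)$.
\end{proposition}

\subsection{Lower bounds via normalised random measures}

Here and in Section~\ref{sec:priors} we take $\ell_1$ and $\ell_2$ to be even. A \textit{couple} is a set $\{2i-1,2i\}$. A \textit{block} is the $2\times2$ subtable formed by a couple of rows and a couple of columns within one stratum, so there are $nL/4$ blocks. The total mass of a measure $\mu$ on the table is $|\mu|$.

Let $\tilde\mu_0$ and $\tilde\mu_1$ be random measures. For $j=0,1$, let $P_j$ be the law of a table of counts that, given $\tilde\mu_j$, are independent Poisson variables with means $\tilde\mu_j(x,y,z)$. These counts form a sample of Poisson size from $\tilde\mu_j/|\tilde\mu_j|$. We write $\chi^2=\sum(P_1-P_0)^2/P_0$.

\begin{definition}\label{def:adm}
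Let $0<nL\theta\le M$. A block $B$ is \textit{good} for $\mu$ if the matrix $\sqrt{\mu_B}$ of the square roots of its entries satisfies $(\det\sqrt{\mu_B})^2\ge\theta\mu(B)/4>0$. The pair $(\tilde\mu_0,\tilde\mu_1)$ is \textit{admissible} if: (i) almost surely, every stratum of $\tilde\mu_0$ has rank at most one; (ii) $|\tilde\mu_1|\ge M$ almost surely and $\E|\tilde\mu_1|\le5M$; and (iii) the expected fraction of blocks that are good for $\tilde\mu_1$ is at least $c_0=\edr^{-4}/32$.
\end{definition}

\begin{proposition}\label{prp:reduction}
Let $\eps\le\eps_0=c_0^2/1280$ and $\delta\le\delta_0=(c_0/31)^4$, and suppose that $\log(1+\chi^2)\le\Lambda/2$. If $(\tilde\mu_0,\tilde\mu_1)$ is admissible with
\begin{equation}\label{eq:theta}
\theta=\frac{M\eps}{\eps_0\,nL},
\end{equation}
then $m_{\Hel}>M/2$. If instead {\rm(i)} holds and, almost surely, $|\tilde\mu_1|=M$ and $d_{\TV}(\tilde\mu_1/M)\ge\eps$, then $m_{\TV}>M/2$.
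\end{proposition}

\section{Least favourable priors}\label{sec:priors}

\subsection{Nested priors}

We begin with three priors whose structure is borrowed from earlier work. Random signs $(\xi_x)$ are called \textit{balanced} if $\xi_{2i-1}=-\xi_{2i}$ and the $\xi_{2i}$ are independent and fair. Let $0<\pi\le1/2$.
\medskip

\noindent(a) Let $\tilde\mu_0\equiv\theta$. On each block $B$ let $\tilde\mu_1=\theta\{1+\kappa\xi_B(-1)^{x+y}\}$, where $0<\kappa\le1$ and the $\xi_B$ are independent fair signs. This is the perturbation of \cite{paninski}.
\medskip

\noindent(b) The $n\ell_1$ rows are independent. With probability $\pi$ a row is a decoy, with mass $1/\ell_2$ in each cell under both hypotheses. Otherwise its entries are $\theta$ in $\tilde\mu_0$ and $\theta(1+\xi_y)$ in $\tilde\mu_1$, for balanced signs $\xi$. This follows \cite{dk}.
\medskip

\noindent(c) The strata are independent. With probability $\pi$ a stratum is a decoy under both hypotheses, namely the product of two independent random probability vectors. Each vector is the average of the uniform law and of the uniform law on a uniformly chosen couple. Otherwise the stratum has entries
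\[
\theta\{1+(I\xi_x+I'\xi'_y)/2\},
\]
where $\xi$ and $\xi'$ are balanced signs, $I$ is uniform on $\{0,1\}$, and the three are independent. We take $I'=1-I$ in $\tilde\mu_0$ and $I'=I$ in $\tilde\mu_1$. The use of decoy strata, together with three matching moments, is due to \cite{cdks} in the binary case.

\begin{proposition}\label{prp:nested}
Under {\rm(a)}, $\log(1+\chi^2)\le\min\{2nL\theta^2\kappa^4,\ nL\theta\kappa^2\}$. Under {\rm(b)}, if $\lambda=\ell_2\theta\le1$, the counts of one row satisfy $\chi^2\le5\lambda^4/(\pi\ell_2)$. Under {\rm(c)}, if $\lambda=L\theta\le1$, the counts of one stratum satisfy $\chi^2\le C\lambda^8/(\pi L^2)$.
\end{proposition}

These priors account for every term of Theorem~\ref{thm:main} except $M_2$. Priors (b) and (c) are nested, in the sense that a whole row or stratum is either a decoy or informative. Heuristically, this stops working when a stratum holds many observations and both its margins are sparse. A product measure that generates a tie within a cell then generates many ties within rows or columns, and these expose it as a decoy.

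\subsection{Latent nested priors}

As in \cite{cdlpr}, the remedy is to let the two components coexist in the same population by adding them.

\begin{definition}\label{def:latent}
Let $1\le k\le\ell_2$ and $0<\lambda=L\theta\le k$. Let $A$ and $B$ be independent Poisson random measures on $[\ell_1]$ and $[\ell_2]$, with uniform intensities of total mass $k$, and set
\[
a_x=\frac1{\ell_1}+\frac{A_x}{k},\qquad b_y=\frac1{\ell_2}+\frac{B_y}{k},\qquad
\mu_S(x,y)=\lambda a_xb_y-\theta\ge0 .
\]
A \textit{latent nested stratum} is given by
\[
\tilde\mu_0(x,y)=\mu_S(x,y)+\theta,\qquad \tilde\mu_1(x,y)=\mu_S(x,y)+\theta(1+\xi_{xy}),
\]
where the $\xi_{xy}$ are i.i.d.\ fair signs, independent of $(A,B)$.
\end{definition}

Thus $\tilde\mu_0$ is a product of two completely random measures, and the hypotheses differ only in the idiosyncratic component.

\begin{theorem}\label{thm:latent}
The counts of a latent nested stratum satisfy $\chi^2\le C\lambda^2k^2/L^2$.
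\end{theorem}

Without $\mu_S$ the divergence would be of order $\lambda^2/L$, which is the order of the probability of a tie. When $\lambda\asymp k$, the shared component squares this quantity.

\section{Testing algorithm}\label{sec:test}

We now describe a test that attains the rates of Theorem~\ref{thm:main}. For a sample of size $m$ and for real $t\ge1$, let
\[
\tau=\Big(\frac{\Lambda}{m\wedge n}\Big)^{1/2},\qquad
\sigma(t)=\{(t\wedge\ell_1)(t\wedge\ell_2)\}^{1/2},\qquad \omega=\frac1{48}.
\]
The first three steps are carried out separately in each stratum.
\medskip

\noindent(1) If the stratum has $m_z$ observations, group them in order of arrival into $t=\lfloor m_z/2\rfloor$ pairs. For each pair $(X,Y),(X',Y')$ draw a fair sign. Record the point $(X,Y)$ if the sign is $+1$ and the point $(X,Y')$ if it is $-1$.
\medskip

\noindent(2) Let $N_v$ be the number of recorded points in the cell $v=(x,y)$, and let $N_{x\cdot}$ and $N_{\cdot y}$ be the row and column totals. Put $h_v=\lfloor N_v/2\rfloor$. If $h_v\ge1$, let $D_v$ and $D'_v$ be the sums of the signs of the first $h_v$ and of the next $h_v$ points in $v$.
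\medskip

\noindent(3) Compute
\[
T_z=\sum_{v:\,h_v\ge1}\Big(w_v\frac{D_vD'_v}{h_v}-w_v^2\Big),\qquad
w_v=\min\Big\{\omega,\ \frac{\tau}{\sigma(t)}\Big(1\vee\frac{t}{N_{x\cdot}N_{\cdot y}}\Big)\Big\}.
\]

\noindent(4) Reject conditional independence if $T=\sum_zT_z\ge\Lambda$.

\begin{theorem}\label{thm:test}
Let $0<\delta\le1/3$ and $0<\eps\le1$. If $p\in\mathcal C$, then $\P(T\ge\Lambda)\le\delta$ for every $m$. Moreover, $\P(T<\Lambda)\le\delta$ in each of the two cases
\begin{align*}
\TV(p,p^*)\ge\eps\quad&\text{and}\quad m\ge C(M_1+M_2+M_3+G/\eps^2),\\
\Hel^2(p,p^*)\ge\eps\quad&\text{and}\quad m\ge C(M_1+M_2+M_3+G/\eps).
\end{align*}
\end{theorem}

Once the data are sorted, the test takes $O(m)$ operations. Weights of product form go back to the flattening method of \cite{dk}. Their combination with a statistic of degree four and with the factor $\sigma(t)$ is due to \cite{cdks}, and a version without sample splitting is proposed in \cite{knbw}. The gain here comes from computing the weights on the unsigned table. Given that table, the signs are independent, so the weights cause no bias. Furthermore, a tie increases the margins by which it is divided, and this makes the null variance exponentially integrable.

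\section{Illustrations}\label{sec:illustrations}

We specialise Theorem~\ref{thm:main} to three families of tables.

\begin{example}
Let $X$ and $Y$ be binary and let $\eps\le\eps_0$ be fixed. The sample complexity is of order $n^{6/7}\Lambda^{1/7}+\Lambda$. A majority vote over the test of \cite{cdks} uses order $n^{6/7}\Lambda$ observations, and estimating $p$ uses order $n+\Lambda$. Neither is sublinear in $n$ once $\Lambda\ge n^{1/7}$, whereas the optimal sample size is sublinear whenever $\Lambda=o(n)$.
\end{example}

\begin{example}
Let $\ell_1=\ell_2=n$, again with $\eps$ fixed. The rate is $n^{7/4}\Lambda^{1/4}+n^{3/2}\Lambda^{1/2}+\Lambda$. Error probability $\edr^{-n}$ thus requires order $n^2$ observations, against $n^{11/4}$ for the majority vote.
\end{example}

\begin{example}
Let $n=1$, so that $M_1$ and $M_2$ are at most $G/\eps$. The second entry of $M_3$ is a weighted geometric mean of the first entry and $\sqrt{nL\Lambda}/\eps^2$. Hence
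\[
m_{\TV}\asymp\frac{\ell_1^{2/3}(\ell_2\Lambda)^{1/3}}{\eps^{4/3}}+\frac{\sqrt{L\Lambda}+\Lambda}{\eps^2},
\]
which is the rate of \cite{dgkpp}. The Hellinger rate for unconditional independence is $M_3+G/\eps$.
\end{example}

\section{Concluding remarks}

We have characterised the sample complexity of discrete conditional independence at every confidence level. The lower bounds only use that the power is at least $2/3$. Hence, at level $\delta$, raising the power from $2/3$ to $1-\delta$ costs at most a constant factor. Some questions remain. For mutual information, Proposition~\ref{prp:cmi} leaves a gap of $\log^{4/3}(\ell_2/\eps)$, which we have not closed. Our constants are far from optimised, and in applications the threshold could be calibrated by redrawing the signs. It would also be of interest to extend the analysis to a continuous confounder, under the smoothness conditions of \cite{nbw}.

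\appendix
\section*{Appendix 1}

Theorem~\ref{thm:main} and Proposition~\ref{prp:cmi} depend on the other results and are proved last.

\subsection*{Proof of Proposition \ref{prp:reduction}}

The Frobenius distance from a $2\times2$ matrix $Q$ to the singular matrices is its least singular value, which is at least $|\det Q|/\|Q\|_F$. If $q\in\mathcal C$, every block of $\sqrt{|\mu|q}$ is singular. Each good block therefore contributes at least $\theta/4$ to $\sum(\sqrt\mu-\sqrt{|\mu|q})^2$.

By (iii), a fraction at least $c_0/2$ of the blocks is good with probability at least $c_0/2$. By (ii), $|\tilde\mu_1|>20M/c_0$ with probability at most $c_0/4$. Hence, with probability at least $c_0/4$,
\[
d_{\Hel}\big(\tilde\mu_1/|\tilde\mu_1|\big)\ge\frac{c_0}{40M}\cdot\frac{c_0}{2}\cdot\frac{nL}{4}\cdot\frac{\theta}{4}=\eps .
\]
Suppose that a test with error probabilities $\delta$ uses $m$ observations, where $1\le m\le M/2$. Put the Poisson points in random order and apply the test to the first $m$ of them, accepting if there are fewer than $m$. Under $P_0$ this rejects with probability at most $\delta$, by (i). Given $\tilde\mu_1$, Chernoff's bound shows that there are enough points with probability at least $1-\edr^{-M/8}\ge1/5$. The rejection probability under $P_1$ is thus at least $(c_0/4)(1/5)(2/3)=c_0/30$. The Cauchy--Schwarz inequality gives $(c_0/30)^2\le\delta(1+\chi^2)\le\sqrt\delta$, which contradicts $\delta\le\delta_0$. The same argument proves the second statement. \qed

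\subsection*{Proof of Proposition \ref{prp:nested}}

Let $\Pi_\mu$ be the law of independent Poisson counts with means $\mu$. For strictly positive $\nu$, direct summation yields
\begin{equation}\label{eq:poisson}
\sum\frac{\Pi_\mu\Pi_{\mu'}}{\Pi_\nu}=\exp\sum_v\frac{(\mu_v-\nu_v)(\mu'_v-\nu_v)}{\nu_v}.
\end{equation}
In case (a) this gives $1+\chi^2=\cosh(4\theta\kappa^2)^{nL/4}$, and we use $\log\cosh u\le\min\{u^2/2,u\}$ for $u\ge0$.

In cases (b) and (c), write $P_j=\pi P_\star+(1-\pi)Q_j$, where $P_\star$ is the law of the counts of a decoy. Then $\chi^2\le\pi^{-1}\sum(Q_1-Q_0)^2/P_\star$.

Consider (b) and take $\nu\equiv1/\ell_2$. For two rows with signs $\xi$ and $\xi'$, the exponent in \eqref{eq:poisson} is $(1-\lambda)^2+(2\lambda^2/\ell_2)\sum_i\xi_{2i}\xi'_{2i}$. It reduces to $(1-\lambda)^2$ if either row is constant. Therefore
\[
\sum\frac{(Q_1-Q_0)^2}{P_\star}=\edr^{(1-\lambda)^2}\big\{\cosh(2\lambda^2/\ell_2)^{\ell_2/2}-1\big\}
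\le\edr\,(\edr^{\lambda^4/\ell_2}-1)\le\frac{5\lambda^4}{\ell_2}.
\]

Consider (c) and put the points in random order. Their number is Poisson with mean $\lambda$ under $Q_0$ and $Q_1$, and with mean $1$ under $P_\star$. Given that there are $j$ points $(x_i,y_i)$, take densities with respect to the uniform law. Since $I$ and $I'$ have the same marginal laws under both hypotheses, the difference of the densities of $Q_1$ and $Q_0$ is
\[
\frac12\sum_{F,F'}2^{-|F|-|F'|}\ \E\prod_{i\in F}\xi_{x_i}\ \E\prod_{i\in F'}\xi'_{y_i},
\]
where $F$ and $F'$ range over disjoint non-empty subsets of $[j]$. This is at most $2^j$ in absolute value. It vanishes unless $j\ge4$, two of the $x_i$ lie in the same couple, and two of the $y_i$ lie in the same couple. This event has uniform probability at most $j^4/L$.

On this event the decoy selects a tied couple of rows with probability at least $2/\ell_1$. Its density for $(x_1,\ldots,x_j)$ is then at least $(2/\ell_1)(\ell_1/4)^2\,2^{2-j}=2^{-j}\ell_1/2$. The same holds for the columns, so the joint decoy density is at least $4^{-j}L/4$. It follows that
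\[
\sum\frac{(Q_1-Q_0)^2}{P_\star}\le\sum_{j\ge4}\frac{\edr\,\lambda^{2j}}{j!}\cdot\frac{4\cdot16^j\,j^4}{L^2}\le\frac{C\lambda^8}{L^2},
\]
as required. \qed

\subsection*{Proof of Theorem \ref{thm:latent}}

Write the counts as $N=N^S+N^I$, where the two independent summands come from the shared and the idiosyncratic component. Only the law $F_j$ of $N^I$ depends on the hypothesis. Let $\E_j$ denote expectation under hypothesis $j$, and put $\eta=L\theta^2=\lambda^2/L\le1$. For a signed measure $\nu$ set $\|\nu\|^2=\sum\nu^2/P_0$. If $W$ is any function of the counts and of the latent variables, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\big\|\E_0[W\indic\{N=\cdot\,\}]\big\|^2=\E_0\big(\E_0[W\mid N]\big)^2\le\E_0W^2 .
\end{equation}

We first isolate the effect of a single tie. Let
\[
Q=\frac12\sum_v\big\{N^I_v(N^I_v-1)-2\theta N^I_v+\theta^2\big\}.
\]
Poisson moments give $\E_0Q=0$ and $\E_0Q^2=\E_1Q=\eta/2$. By \eqref{eq:poisson}, $\E_0(F_1/F_0)^2=(\cosh\theta)^L\le\edr^{\eta/2}$. Hence
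\[
\E_0(F_1/F_0-1-Q)^2=(\cosh\theta)^L-1-\eta/2\le\eta^2 .
\]
Let $P^{(i)}$ be the law obtained from $P_0$ by adding $i$ points to one uniformly chosen cell. Weighting a Poisson law of mean $\theta$ by the $i$th falling factorial shifts it by $i$ and multiplies it by $\theta^i$. Therefore $\E_0[Q\indic\{N=\cdot\,\}]=(\eta/2)(P^{(2)}-2P^{(1)}+P_0)$, and \eqref{eq:jensen} yields
\begin{equation}\label{eq:split}
\|P_1-P_0\|\le\eta+\frac\eta2\big(\|P^{(2)}\|+2\|P^{(1)}\|+1\big).
\end{equation}
Taking $W=|N^I|/\lambda$ in \eqref{eq:jensen} gives $\|P^{(1)}\|^2\le1+1/\lambda\le2k^2/\lambda^2$.

To bound $P^{(2)}$, we attribute the added tie to the shared component. Write $\mu=\lambda\,a\otimes b$, so that $P_0=\E\,\Pi_\mu$. Fix $v=(x,y)$, and let primes denote the result of increasing both $A_x$ and $B_y$ by one. Then $\mu\le\mu'$ and, since $\lambda\le k$, we have $|\mu'|-|\mu|\le|a'|+|b'|$. Consequently $\Pi_\mu\le\edr^{|a'|+|b'|}\,\Pi_{\mu'}$ pointwise. We also have the Poisson identity
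\[
\E\,g(A',B')=\frac{L}{k^2}\,\E[A_xB_y\,g(A,B)],\qquad g\ge0 .
\]
If $e_v$ is the table with a single point at $v$, it follows that, for every table $N$,
\[
P^{(2)}(N)=\frac1L\sum_v\E\,\Pi_\mu(N-2e_v)\le\E[W\,\Pi_\mu(N)],
\]
where
\[
W=\frac{\edr^{|a|+|b|}}{k^2}\sum_{v}A_xB_y\,\frac{N_v(N_v-1)}{\mu_v^2}.
\]
Under the null hypothesis and given $(A,B)$, the ratios $N_v(N_v-1)/\mu_v^2$ are independent, with mean $1$ and variance $4/\mu_v+2/\mu_v^2$. Moreover $\mu_v\ge\lambda A_xB_y/k^2$, and at most $|A||B|$ summands are non-zero. With $s=|A|/k$ and $s'=|B|/k$ we obtain
\[
\E_0[W^2\mid A,B]\le\edr^{4+2s+2s'}\Big\{(ss')^2+ss'\Big(\frac4\lambda+\frac{2k^2}{\lambda^2}\Big)\Big\}.
\]
The variables $s$ and $s'$ are i.i.d., and $\E\,\edr^{3s}=\exp\{k(\edr^{3/k}-1)\}\le C$ because $k\ge1$. Thus $\|P^{(2)}\|^2\le Ck^2/\lambda^2$ by \eqref{eq:jensen}. Substituting in \eqref{eq:split} gives $\chi^2\le C\eta^2k^2/\lambda^2=C\lambda^2k^2/L^2$. \qed

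\subsection*{Proof of Theorem \ref{thm:test}}

We use two facts. The first is the negative association of multinomial counts \citep{jdp}. It implies that $\E\prod_i g_i\le\prod_i\E g_i$ whenever the $g_i$ are non-negative functions of disjoint sets of counts, and are all non-decreasing or all non-increasing.

The second concerns a binomial variable $N$ with $t\ge j$ trials and mean $u$, where $j\in\{2,4\}$. If $E=\{N\ge j\vee(u/2)\}$, then
\begin{equation}\label{eq:binom}
\E\,\edr^{-s\indic_E}\le\exp\{-cs(1\wedge u)^j\},\qquad 0\le s\le1\vee u .
\end{equation}
By Jensen's inequality it is enough to check $s=1\vee u$. If $u\le2j$, then $E=\{N\ge j\}$. Lowering the success probability to $(1\wedge u)/t$ shows that
\[
\P(E)\ge\binom tj\Big(\frac{1\wedge u}{t}\Big)^j\Big(1-\frac1t\Big)^{t-1}\ge\frac{(1\wedge u)^j}{\edr\,j^j},
\]
and the left side of \eqref{eq:binom} is at most $1-\P(E)/2$, while $s\le8$. If $u>2j$, Chernoff's inequality bounds the left side by $\edr^{-u/8}+\edr^{-u}\le\edr^{-u/10}$.

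Given the sizes $m_z$, the strata are independent, and $T_z=0$ if $m_z<4$. In Steps 1--3 we condition on these sizes and fix a stratum with $t\ge2$. Let $p_v$ be the law of $(X,Y)$ in this stratum, with margins $\alpha_x$ and $\beta_y$, and set
\[
q_v=\alpha_x\beta_y,\qquad r_v=\frac{p_v+q_v}{2},\qquad\rho_v=\frac{p_v-q_v}{p_v+q_v},\qquad\gamma=\frac{\tau}{\sigma(t)} .
\]
Cells with $q_v=0$ are never occupied and are ignored. The recorded points are i.i.d.\ with law $r$, whose margins are $\alpha$ and $\beta$. Given the points, the signs are independent, with mean $\rho_v$ in cell $v$.
\medskip

\noindent\textit{Step 1: averaging over the signs.} Condition on the points and drop the index $v$. We have $DD'/h=(b+\zeta)(b+\zeta')$, where $b=\sqrt h\,\rho$ and $\zeta,\zeta'$ are i.i.d.\ and centred. Hoeffding's lemma gives $\E\,\edr^{s\zeta}\le\edr^{s^2/2}$ for real $s$. Integrating over a Gaussian $s$ then gives $\E\,\edr^{u\zeta^2}\le(1-2u)^{-1/2}$ for $0\le u<1/2$.

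If $p\in\mathcal C$, then $b=0$ and $\E\,\edr^{w\zeta\zeta'}\le(1-w^2)^{-1/2}\le\edr^{w^2}$. Hence $\E\,\edr^T\le1$, and Markov's inequality proves the first claim.

For general $p$, integrate first over $\zeta'$ and then apply the Cauchy--Schwarz inequality to get
\begin{align*}
\E\,\edr^{-wDD'/h}&\le\edr^{-wb^2+w^2b^2}\,\E\,\edr^{-wb\zeta+w^2\zeta^2}\\
&\le\edr^{-wb^2+2w^2b^2}(1-4w^2)^{-1/4}\le\edr^{-wb^2/2+2w^2}.
\end{align*}
If $\rho>1/2$, then $3w^2\le w/16\le wb^2/4$. The set $\mathcal V$ of the remaining cells satisfies $r_v\le2\alpha_x\beta_y$. Therefore
\begin{equation}\label{eq:SV}
\E[\edr^{-T_z}\mid\text{points}]\le\edr^{-S/4+3V},\qquad
S=\sum_{v:\,h_v\ge1}w_vh_v\rho_v^2,\quad V=\sum_{v\in\mathcal V:\,h_v\ge1}w_v^2 .
\end{equation}

\noindent\textit{Step 2: the noise.} We show that $\E\,\edr^{3V}\le\edr^{C\tau^2}$. Let
\[
\phi_v=\min\{\omega^2,\ \gamma^2t^2/(N_{x\cdot}N_{\cdot y})^2\}
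\]
if $N_v\ge2$, and $\phi_v=0$ otherwise. At most $t\wedge L\le\sigma(t)^2$ cells have $N_v\ge2$, so $V\le\tau^2+\sum_{v\in\mathcal V}\phi_v$. Since $\edr^{3\phi_v}\le1+4\phi_v$,
\begin{equation}\label{eq:expand}
\E\,\edr^{3V}\le\edr^{3\tau^2}\sum_{F\subset\mathcal V}4^{|F|}\ \E\prod_{v\in F}\phi_v .
\end{equation}
Fix a set $F$ of $j\ge1$ cells. We may assume $2j\le t$, since otherwise the product vanishes. Let $d_x$ and $d'_y$ be the numbers of cells of $F$ in row $x$ and in column $y$. Use $\indic\{N_v\ge2\}\le N_v(N_v-1)$ and remove two points from each cell of $F$. With $N'$ multinomial with parameters $t-2j$ and $r$, this gives
\begin{equation}\label{eq:palm}
\E\prod_{v\in F}\phi_v\le\Big(\prod_{v\in F}\gamma^2t^4r_v^2\Big)\,
\E\Big[\prod_x(N'_{x\cdot}+2d_x)^{-2d_x}\prod_y(N'_{\cdot y}+2d'_y)^{-2d'_y}\Big],
\end{equation}
where the last products run over the rows and columns that meet $F$.

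Put $i_x=4d_x\indic\{t\alpha_x\ge1\}$ and $i=\sum_xi_x\le4j$. Then
\[
(N'_{x\cdot}+2d_x)^{-4d_x}\le2^{4d_x}\,\frac{N'_{x\cdot}!}{(N'_{x\cdot}+i_x)!}.
\]
Comparison with a multinomial law with $t-2j+i$ trials yields
\[
\E\prod_x\frac{N'_{x\cdot}!}{(N'_{x\cdot}+i_x)!}\le\frac{(t-2j)!}{(t-2j+i)!}\prod_x\alpha_x^{-i_x}.
\]
The product of the $4j$ integers $t-2j+1,\ldots,t+2j$ is at least $(t/\edr)^{4j}$, and each of them is at most $2t$. So the product of the first $i$ of them is at least $t^i(2\edr)^{-4j}$. Hence
\[
\E\prod_x(N'_{x\cdot}+2d_x)^{-4d_x}\le(4\edr)^{4j}\prod_x(1\vee t\alpha_x)^{-4d_x},
\]
and the same holds for the columns. Apply the Cauchy--Schwarz inequality and the bound $r_v\le2\alpha_x\beta_y$ in \eqref{eq:palm} to obtain
\[
\E\prod_{v\in F}\phi_v\le\prod_{v\in F}C\gamma^2(1\wedge t\alpha_x)^2(1\wedge t\beta_y)^2 .
\]
Now $\sum_x(1\wedge t\alpha_x)^2\le t\wedge\ell_1$, and similarly for $\beta$. The sum in \eqref{eq:expand} is thus at most $\exp\{C\gamma^2\sigma(t)^2\}=\edr^{C\tau^2}$.
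\medskip

\noindent\textit{Step 3: the signal.} Let $\psi(u)=u\wedge u^2$ and define the non-random quantities
\[
\nu_v=\frac{(1\vee t\alpha_x)(1\vee t\beta_y)}{t},\qquad
\bar w_v=1\wedge\frac{\gamma}{1\wedge\nu_v},\qquad
\Phi=\sum_v\bar w_v\rho_v^2\,\psi(tr_v).
\]
Put $\bar S=\sum_v\bar w_v\rho_v^2h_v$. On the event $\{N_v\ge2\vee(tr_v/2)\}$ we have $h_v\ge(1\vee tr_v)/6$. Negative association and \eqref{eq:binom} then give $\E\,\edr^{-\bar S}\le\edr^{-c_1\Phi}$ for a universal $c_1>0$.

Fix a universal $K\ge11$ with $\edr^{11-K}\le c_1/4$, and call row $x$ \textit{crowded} if $N_{x\cdot}>K(1\vee t\alpha_x)$. Let $\bar S_x\le N_{x\cdot}$ be the contribution of row $x$ to $\bar S$. Since $\edr^u\le1+u\edr^u$,
\[
\E\exp(\bar S_x\indic\{x\text{ is crowded}\})\le1+\edr^{-K(1\vee t\alpha_x)}\,\E[\bar S_x\,\edr^{2N_{x\cdot}}].
\]
We have $h_v\le\min\{N_v,N_v(N_v-1)\}$. Removing one or two points from $v$ gives
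\[
\E[h_v\,\edr^{2N_{x\cdot}}]\le\psi(tr_v)\exp\{4+(\edr^2-1)t\alpha_x\}\le\psi(tr_v)\,\edr^{11(1\vee t\alpha_x)} .
\]
The variables $\bar S_x\indic\{x\text{ is crowded}\}$ are non-decreasing functions of disjoint sets of counts. Their sum $R$ therefore satisfies $\E\,\edr^R\le\edr^{c_1\Phi/4}$. The same bound holds for the analogous sum $R'$ over crowded columns.

If $h_v\ge1$ and neither the row nor the column of $v$ is crowded, then $w_v\ge\omega K^{-2}\bar w_v$. Thus $S\ge\omega K^{-2}(\bar S-R-R')$. H\"older's inequality gives $\E\,\edr^{-(\bar S-R-R')/3}\le\edr^{-c_1\Phi/6}$, and Jensen's inequality then gives $\E\,\edr^{-S/4}\le\edr^{-c\Phi}$. Combining this with \eqref{eq:SV} and Step 2,
\begin{equation}\label{eq:stratum}
\E\,\edr^{-T_z/2}\le(\E\,\edr^{-S/4})^{1/2}(\E\,\edr^{3V})^{1/2}\le\exp(C\tau^2-c\Phi).
\end{equation}

\noindent\textit{Step 4: the sizes of the strata.} We first replace $\Phi$ by a monotone function of $t$. For real $t\ge1$ define
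\[
J_v(t)=1+\frac{1+\sigma(t)(\alpha_x+\beta_y)}{\tau},\qquad J=1+\frac{\sqrt L}{\tau},
\]
\[
\Psi_z(t)=\sum_v\frac{t^2(p_v-q_v)^2}{J_v(t)+Jt(p_v+q_v)} .
\]
Considering separately $tr_v\ge1$ and $tr_v<1$ shows that
\[
(1\vee tr_v)(1\wedge\nu_v)\le1/t+\alpha_x+\beta_y+2tr_v .
\]
As $\sigma(t)\le t\wedge\sqrt L$, it follows that $(1\vee tr_v)/\bar w_v\le J_v(t)+2Jtr_v$. Since $\rho_v^2\psi(tr_v)=t^2(p_v-q_v)^2/\{4(1\vee tr_v)\}$, we conclude that $\Phi\ge\Psi_z(t)/4$. The function $\sigma(t)$ is non-decreasing and $\sigma(t)/t$ is non-increasing. Hence $\Psi_z(t)$ is non-decreasing and $\Psi_z(t)/t^2$ is non-increasing. Also $\Psi_z(t)\le2t$.

We may assume $m\ge4\vee\Lambda$. Let $u_z=m\,p(z)$, ignore strata with $u_z=0$, and put $E_z=\{m_z\ge4\vee(u_z/2)\}$. On $E_z$ we have $t\ge2\vee(u_z/6)$, so $\Psi_z(t)\ge\Psi_z(1\vee u_z)/36$. At most $m\wedge n$ strata are occupied, and \eqref{eq:stratum} gives
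\[
\E[\edr^{-T/2}\mid m_1,\ldots,m_n]\le\exp\Big\{C\Lambda-c\sum_z\Psi_z(1\vee u_z)\indic_{E_z}\Big\},
\]
where we may take $c\le1/2$. Negative association of $(m_z)$ and \eqref{eq:binom} with $j=4$ yield
\[
\E\,\edr^{-T/2}\le\edr^{C\Lambda-c\,\Xi},\qquad
\Xi=\sum_{z:\,u_z\ge1}\Psi_z(u_z)+\sum_{z:\,u_z<1}u_z^4\,\Psi_z(1).
\]
By Markov's inequality, $\P(T<\Lambda)\le\delta$ unless $\Xi\le C\Lambda$.
\medskip

\noindent\textit{Step 5: the rates.} Suppose that $\Xi\le C\Lambda$. It remains to show that $m$ is at most a constant multiple of the stated rate. Let $\Delta_z=\sum_v|p_v-q_v|\le2$ in stratum $z$, and put
\[
\Gamma=\Lambda(1+1/\tau)=\Lambda+\sqrt{(m\wedge n)\Lambda}.
\]
The Cauchy--Schwarz inequality gives $\Delta_z^2\lesssim L(1+1/\tau)\Psi_z(1)$. By H\"older's inequality,
\[
\sum_{z:\,u_z<1}u_z\Delta_z\le n^{3/4}\Big(4\sum_{z:\,u_z<1}u_z^4\Delta_z^2\Big)^{1/4}\lesssim(n^3L\Gamma)^{1/4}.
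\]
For the strata with $u_z\ge1$, let $\Sigma=\sum_z\sigma(u_z)$ and $W=\sum_{z,v}J_v(u_z)$. Then
\[
\Sigma\le\min\{n\sqrt L,\ \sqrt{\ell_2nm}\},\qquad
\Lambda W\le nL\Gamma+2\ell_1\Sigma\sqrt{n\Lambda},\qquad\Lambda J\le G .
\]
Over these strata, the Cauchy--Schwarz inequality gives $\sum_zu_z\Delta_z\le\{\Xi(W+2Jm)\}^{1/2}$.

For the Hellinger distance we use
\[
(\sqrt{p_v}-\sqrt{q_v})^2\le\min\big\{|p_v-q_v|,\ (p_v-q_v)^2/(p_v+q_v)\big\}.
\]
The first bound deals with the strata with $u_z<1$. In the other strata, it shows that the cells with $J_v(u_z)\ge Ju_z(p_v+q_v)$ contribute at most $(2\,\Xi W)^{1/2}$ to $\sum_{z,v}u_z(\sqrt{p_v}-\sqrt{q_v})^2$. By the second bound, the remaining cells contribute at most $2J\Xi$. Altogether,
\[
m\,\TV(p,p^*)\lesssim U+\sqrt{mG},\qquad m\,\Hel^2(p,p^*)\lesssim U+G,
\]
where
\[
U=(n^3L\Gamma)^{1/4}+(nL\Gamma)^{1/2}+(\ell_1\Sigma)^{1/2}(n\Lambda)^{1/4}.
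\]
So $m\eps$ is at most a constant multiple of one of four terms. The terms $\sqrt{mG}$ and $G$ give $m\lesssim G/\eps^2$ and $m\lesssim G/\eps$, respectively. The third term of $U$, with the two bounds on $\Sigma$, gives $m\lesssim M_3$.

If $\Lambda\le n$, then $\Gamma\le2\sqrt{(m\wedge n)\Lambda}$. The first term of $U$ then gives $m\lesssim M_1$, on bounding $m\wedge n$ by $n$ and by $m$ in turn, and the second gives $m\lesssim M_2$. If $\Lambda>n$, then $\Gamma\le2\Lambda$ and both terms are at most $2G$, so $m\lesssim G/\eps$. \qed

\subsection*{Proof of Theorem \ref{thm:main}}

The upper bounds follow from Theorem~\ref{thm:test}, because $p^*\in\mathcal C$.

For the lower bounds we may assume $\delta\le\delta_0$, since a majority vote over a bounded number of repetitions reduces the error probability from $1/3$ to $\delta_0$. If $\ell_1$ or $\ell_2$ is odd, we leave the last row or column empty and work with the even dimensions. This changes the rates by bounded factors. It does not affect the separation, which is verified block by block. Note also that $m_{\TV}\ge m_{\Hel}$, because $\Hel^2\le\TV$.

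Unless stated otherwise, $\theta$ is given by \eqref{eq:theta}, so that $nL\theta\le M$. To ensure $|\tilde\mu_1|\ge M$ we \textit{pad} both measures, by adding mass $M$ uniformly over the first row of the first stratum. This adds the same independent counts under both hypotheses and cannot increase $\chi^2$. For every $s\ge0$, the blocks
\begin{equation}\label{eq:blocks}
\begin{pmatrix}2\theta+s&s\\0&2\theta\end{pmatrix}\qquad\text{and}\qquad
\begin{pmatrix}2\theta&\theta\\\theta&0\end{pmatrix}
\end{equation}
are good, as are those obtained by permuting their rows or columns. Finally, $1+\chi^2$ is multiplicative over independent rows or strata.
\medskip

\noindent\textit{The term $G$.} Under prior (a), $\log(1+\chi^2)\le\Lambda/2$ whenever $nL\theta\kappa^2\le G/4$. Take $\kappa=1$ and $M=\eps_0G/(4\eps)$, and pad. Every row of $\tilde\mu_0$ is constant, and every block of $\tilde\mu_1$ is of the first type in \eqref{eq:blocks}. The pair is admissible, so Proposition~\ref{prp:reduction} gives $m_{\Hel}\gtrsim G/\eps$.

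Next take $\kappa=4\eps$, $M=G/(64\eps^2)$ and $\theta=M/(nL)$, without padding. Each block of $\tilde\mu_1$ has least singular value $2\theta\kappa$. Its entrywise $L^1$ distance from any singular matrix is at least as large. Hence $d_{\TV}(\tilde\mu_1/M)\ge\kappa/4=\eps$ and $m_{\TV}\gtrsim G/\eps^2$.
\medskip

\noindent\textit{The term $M_3$.} If $n\ell_1<\ell_2\Lambda$, then $M_3\le G/\eps$ and there is nothing to prove. Otherwise use prior (b), padded, with $M=cM_3$ and $\pi=\min\{1/2,M/(n\ell_1)\}$. For $c\le\eps_0$ we have $\lambda\le\{\ell_2\Lambda/(n\ell_1)\}^{1/4}\le1$. Every row of $\tilde\mu_0$ is constant, and $\E|\tilde\mu_1|\le3M$. A block is good if its rows are not decoys and have opposite signs, which has probability at least $1/8$. By Proposition~\ref{prp:nested},
\[
\log(1+\chi^2)\le C\,\frac{(M\eps)^4}{(n\ell_1)^3\ell_2}\Big(1\vee\frac{n\ell_1}{M}\Big)\le\frac\Lambda2
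\]
for $c$ small enough. Thus $m_{\Hel}\gtrsim M_3$.
\medskip

\noindent\textit{The terms $M_1$ and $M_2$.} Both are at most $G/\eps$ when $n=1$, so let $n\ge2$. The first stratum will contain only the padding. With $k=(L^2\Lambda/n)^{1/4}$ we have
\[
M_1=n\min\Big\{\frac{k^{1/2}}{\eps},\ \frac{k^{4/7}}{\eps^{8/7}}\Big\},\qquad M_2=\frac{nk}{\eps},
\]
\[
M_3=M_2\min\Big\{\Big(\frac{\ell_1}{\ell_2}\Big)^{1/4},\ \Big(\frac{k}{\ell_2\eps}\Big)^{1/3}\Big\}.
\]
If $k>\ell_2$, then $M_1\le M_2\le M_3$ and we are done.

If $k\le1$, then $M_2\le M_1$. Use prior (c) in the other $n-1$ strata, with $M=cM_1$ and $\pi=\min\{1/2,M/n\}$. For $c\le\eps_0$ we have $\lambda\le k^{1/2}\le1$. The strata of $\tilde\mu_0$ have rank one, and $\E|\tilde\mu_1|\le3M$. If a stratum is not a decoy and $I=1$, all its blocks are of the second type in \eqref{eq:blocks}. The expected fraction of good blocks is therefore at least $1/8$. By Proposition~\ref{prp:nested},
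\[
\log(1+\chi^2)\le C\,\frac{(M\eps)^8}{n^7L^2}\Big(1\vee\frac nM\Big)\le\frac\Lambda2
\]
for $c$ small enough. Thus $m_{\Hel}\gtrsim M_1$.

If $1<k\le\ell_2$, then $M_1\le M_2$. Let the other $n-1$ strata be independent latent nested strata, with $M=cM_2$ and $c\le\eps_0$. Then $\lambda=ck/\eps_0\le k$. The strata of $\tilde\mu_0$ have rank one, and $\E|\tilde\mu_1|\le M+4n\lambda\le5M$. With probability at least $\edr^{-4}$, the measures $A$ and $B$ vanish on the rows and columns of a given block, and then so does $\mu_S$ on the block. In that case the block equals $\mathrm{diag}(2\theta,2\theta)$ with probability $1/16$. As $n-1\ge n/2$, condition (iii) holds. By Theorem~\ref{thm:latent},
\[
\log(1+\chi^2)\le\frac{Cn\lambda^2k^2}{L^2}=C\Big(\frac{c}{\eps_0}\Big)^2\Lambda\le\frac\Lambda2
\]
for $c$ small enough. Thus $m_{\Hel}\gtrsim M_2$. \qed

\subsection*{Proof of Proposition \ref{prp:cmi}}

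The lower bound follows from $\mathrm I(p)\ge2\Hel^2(p,p^*)\ge d_{\Hel}(p)$. For the upper bound, write $\mathrm I(p)=\sum p^*f(p/p^*)$ with $f(r)=r\log r-r+1$, and let $R=(2\ell_2/\eps)^2$. The ratio $f(r)/(\sqrt r-1)^2$ extends continuously to $[0,\infty)$ and is asymptotic to $\log r$. Hence $f(r)\le C(\sqrt r-1)^2\log R$ for $r\le R$. For $r>R$ we have $f(r)\le r\log r\le r^2/\sqrt R$. Since $p(x,y\mid z)\le p(x\mid z)$, we also have $\sum p^2/p^*\le\ell_2$. It follows that
\[
\mathrm I(p)\le C\,\Hel^2(p,p^*)\log R+\eps/2 .
\]
So $\mathrm I(p)\ge\eps$ implies $\Hel^2(p,p^*)\ge c\eps/\log(\ell_2/\eps)$. Apply Theorem~\ref{thm:test} at this separation. No power of $1/\eps$ in the Hellinger rate exceeds $4/3$, and the result follows from Theorem~\ref{thm:main}. \qed

\end{document}
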